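\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Bernstein--von Mises Theorems and Efficiency of Bayesian Estimators for Diagonalizable Bilinear SPDEs}
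\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textsc{Abstract:}
We consider Bayesian estimation of the drift coefficient of a diagonalizable parabolic SPDE with multiplicative noise from its first $N$ Fourier modes. Cheng, Cialenco and Gong proved an almost sure Bernstein--von Mises theorem for priors with a positive continuous density near the true parameter, subject to a tail condition. We remove the tail condition and replace continuity by an integral test on the prior. When the ratios of consecutive Fisher informations are bounded, the test is necessary as well as sufficient. A strictly weaker condition characterizes convergence in probability. Every absolutely continuous prior passes the test at almost every parameter value, and the same test governs equations with additive noise and exponential families. We also prove the conjecture of the above authors on the asymptotic efficiency of Bayesian estimators, and we find the exact Gaussian growth of the loss functions at which efficiency breaks down.

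\smallskip
\noindent\textsc{Keywords:} statistical inference for SPDEs, Bernstein--von Mises theorem, irregular priors, integral test, asymptotic efficiency, multiplicative noise.

\smallskip
\noindent\textsc{MSC2020:} 60H15, 62F12, 62F15, 60F15.
}

\section{Introduction}

In the spectral approach to inference for stochastic partial differential equations (SPDEs), the data are the trajectories of $N$ Fourier modes of the solution, and $N\to\infty$; see the survey \cite{Cialenco2018}. Bayesian procedures in this setting were studied for additive noise in \cite{PrakasaRao2000,Bishwal2002}, for space-only noise in \cite{CKL2020}, and for multiplicative noise by Cheng, Cialenco and Gong \cite{CCG}. The main result of the last paper, \cite[Theorem 4.4]{CCG}, is a Bernstein--von Mises theorem: the rescaled posterior converges almost surely to the standard normal law in a weighted total variation norm. It assumes a prior density that is positive and continuous near the true value $\theta_0$, an integrability condition (C1) on the weight, and a joint tail condition (C2) on the weight and the prior. In \cite[Remark 4.13]{CCG} it is conjectured that the Bayesian estimator is asymptotically efficient for all priors and losses of exponential growth, which is proved there for the flat prior. Efficiency for risk functions of exponential growth is left open in the same remark.

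Continuity and positivity of the prior density at $\theta_0$ is also the usual hypothesis in almost sure Bernstein--von Mises theorems for general parametric models, from \cite{BKP1971} to \cite{Miller2021}. For convergence in probability, Le Cam's approach needs only a positive Lebesgue derivative of the prior at $\theta_0$; see \cite[Chapter 8]{LeCamYang}. These conditions are sufficient ones. The necessary and sufficient condition of \cite{GGS1995} concerns the limiting likelihood ratio rather than the prior. For Bayesian estimators, the classical efficiency theory \cite{IH1981} deals with losses of polynomial growth, as do the recent moderate deviation results of \cite{Ermakov2026}. Weak convergence under general losses of growth $e^{c|x|^p}$, $p<2$, is proved in \cite{RLM2025}, and lower bounds for exponential moments of the squared error are given in \cite{Merhav2017}. We are not aware of an earlier characterization of the priors for which the almost sure theorem holds.

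Our goal is to give such a characterization and to settle the two questions on efficiency. The contributions are the following.
\begin{itemize}
\item[$\diamond$] We give an \emph{integral test on the prior} that is necessary and sufficient for the almost sure Bernstein--von Mises theorem, and a weaker condition that is necessary and sufficient for convergence in probability (Theorem~\ref{thm:BvM}). The necessity parts assume that the ratios of consecutive Fisher informations are bounded. A positive Lebesgue derivative turns out to be neither necessary nor sufficient for almost sure convergence.
\item[$\diamond$] We show that (C2) can be deleted from \cite[Theorem 4.4]{CCG}, and that a prior with a merely measurable density passes the test almost everywhere (Proposition~\ref{prop:ae}).
\item[$\diamond$] We prove the conjecture of \cite{CCG}. For the priors and losses considered there, efficiency holds for all risk functions of growth $e^{cx^2}$ with $c<1/8$, and $1/8$ is best possible. Theorem~\ref{thm:eff} also gives the exact threshold for losses of Gaussian growth.
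\item[$\diamond$] We show that the same test is necessary and sufficient in other models, including models whose likelihood is not Gaussian (Proposition~\ref{prop:transfer}).
\end{itemize}

Section~\ref{sec:setup} describes the model and the conditions on the prior. Section~\ref{sec:MLE} determines when the path of the maximum likelihood estimator (MLE) avoids the irregularities of the prior. The two main theorems are stated and proved in Section~\ref{sec:Bayes}. Section~\ref{sec:ex} gives examples of priors and treats other models. Three classical facts are recalled in Appendix~\ref{app}.

\section{Preliminaries and setup}\label{sec:setup}

We write $\bR_+=(0,\infty)$ and $J(x,s)=[x-s,x+s]$. Intervals denoted by $J$ are compact and have length $|J|>0$. The standard normal law and its density are $\gamma$ and $\phi$, and $\xi$ is a random variable with law $\gamma$. For a signed measure, $\|\nu\|=|\nu|(\bR)$. Unnumbered constants $c,C>0$ may change from line to line.

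\subsection{The statistical model}

Let $A$ be a positive definite self-adjoint operator on a separable Hilbert space, with an orthonormal basis of eigenvectors $e_k$ and eigenvalues $\mu_k\to\infty$. Let $w_k$ be independent Brownian motions. The equation of \cite{CCG} is
\begin{equation}\label{eq:SPDE}
\mathrm{d}u(t)+\theta Au(t)\dif t=\sigma\sum_{k\ge1}q_ku_k(t)e_k\dif w_k(t),\qquad u_k=(u,e_k).
\end{equation}
Here $\sigma,q_k>0$ are known, $u_k(0)\ne0$, and $\theta\in\bR_+$ is unknown, with true value $\theta_0$. We keep the well-posedness condition $\limsup_k\sigma^2q_k^2/\mu_k<2\theta_0$ of \cite[Theorem 2.1]{CCG}. The observations are $u_1,\dots,u_N$ on $[0,T]$. They are independent geometric Brownian motions, and are defined for every $\theta$. We write $\bP_\theta,\bE_\theta$ when the parameter is $\theta$, and omit the subscript $\theta_0$.

By \cite[Sections 2--4]{CCG}, the likelihood is proportional to $\exp(-I_N(\theta-\wh\theta_N)^2/2)$, where
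\[
I_N=\frac{T}{\sigma^2}\sum_{k=1}^N\frac{\mu_k^2}{q_k^2},\qquad
\wh\theta_N=-\frac1{\sigma^2I_N}\sum_{k=1}^N\frac{\mu_k}{q_k^2}\int_0^T\frac{\mathrm{d}u_k(t)}{u_k(t)}
\]
are the Fisher information and the unconstrained MLE. Put $r_N=I_N^{-1/2}$. Under $\bP_\theta$,
\begin{equation}\label{eq:MLE}
\wh\theta_N=\theta-\frac1{\sigma I_N}\sum_{k=1}^N\frac{\mu_k}{q_k}w_k(T)=\theta+r_N\xi_N,\qquad \xi_N\sim\gamma .
\end{equation}
The well-posedness condition gives $\mu_k^2/q_k^2\to\infty$, hence $I_N/N\to\infty$. In the necessity statements, and only there, we assume
\begin{equation}\label{eq:G}
\sup_N I_{N+1}/I_N<\infty. \tag{G}
\end{equation}
This holds, for instance, when $\mu_k$ and $q_k$ are comparable to powers of $k$.

\subsection{Priors and their oscillation}

A \emph{prior} is a non-zero Borel measure $\Pi$ on $\bR_+$, extended by zero to $\bR$, such that
\begin{equation}\label{eq:adm}
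\int e^{-a\theta^2}\,\Pi(\mathrm{d}\theta)<\infty\quad\text{for some }a>0.
\end{equation}
This only says that the posterior eventually exists. Indeed, \eqref{eq:adm} holds if the likelihood is $\Pi$-integrable for one $N$ and one value of $\wh\theta_N$, and it implies integrability whenever $I_N>2a$.

For finite measures $\nu$ and $\nu'\neq0$, put $D(\nu,\nu')=\big\|\nu/\|\nu\|-\nu'/\|\nu'\|\big\|$, with $D(0,\nu')=2$. The triangle inequality gives
\begin{equation}\label{eq:D}
D(\nu,\nu')\le 2\|t\nu-\nu'\|/\|\nu'\|\qquad\text{for every }t>0.
\end{equation}
The \emph{oscillation} of the prior on an interval is its distance from being uniform there:
\[
\osc(J)=D(\Pi|_J,\Leb|_J),\qquad \osc(x,s)=\osc(J(x,s)).
\]
Normalizing $\Pi$ and $\Leb$ on $J$, restricting to a subinterval and using \eqref{eq:D}, we obtain
\begin{equation}\label{eq:sub}
\osc(J')\le 2\,\frac{|J|}{|J'|}\,\osc(J),\qquad J'\subset J .
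\end{equation}

\begin{definition}\label{def:P}
For $\eps,s>0$ let
\[
d_\eps(s)=\sup\big\{|J|:\ J\subset J(\theta_0,s),\ \osc(J)>\eps\big\},\qquad \sup\emptyset=0.
\]
With the convention $e^{-c/0}=0$, we consider two conditions on $\Pi$ at $\theta_0$:
\begin{itemize}
\item[(P1)] $\osc(\theta_0,s)\to0$ as $s\to0$;
\item[(P2)] $\displaystyle\int_0^1\exp\Big(-\frac{c\,s^2}{d_\eps(s)^2}\Big)\frac{\mathrm{d}s}{s}<\infty$ for all $c,\eps>0$.
\end{itemize}
We say that (P1) holds \emph{uniformly} on a compact set $K\subset\bR_+$ if $\sup_{\theta\in K}\osc(\theta,s)\to0$ as $s\to0$. The case $K=\{\theta_0\}$ is allowed.
\end{definition}

If $\Pi$ has a density near $\theta_0$ that is positive and continuous at $\theta_0$, then $d_\eps(s)=0$ for small $s$, so (P2) holds. If $\Pi$ has a positive continuous density on $\bR_+$, then (P1) holds uniformly on every compact set.

\begin{lemma}\label{lem:dyadic}
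Put $\delta_j=\delta_j(\eps)=2^jd_\eps(2^{-j})$. Condition (P2) holds if and only if $\sum_{j\ge1}e^{-c/\delta_j^2}<\infty$ for all $c,\eps>0$. Moreover, (P2) implies (P1).
\end{lemma}

\begin{proof}
Since $d_\eps$ is non-decreasing, $\delta_{j+1}/2\le d_\eps(s)/s\le2\delta_j$ for $s\in[2^{-j-1},2^{-j}]$. This gives the equivalence. Under (P2) we have $\delta_j\to0$. Thus $d_\eps(s)<2s$ for small $s$, which forces $\osc(\theta_0,s)\le\eps$.
\end{proof}

The next statement is in the spirit of Doob's consistency theorem: no regularity is needed outside a null set.

\begin{proposition}\label{prop:ae}
Let $\varrho$ be the density of the absolutely continuous part of a prior $\Pi$. Then (P2) holds at Lebesgue almost every $\theta_0$ with $\varrho(\theta_0)>0$. In particular, an absolutely continuous prior satisfies (P2) at $\Pi$-almost every point.
\end{proposition}

\begin{proof}
By Lebesgue's differentiation theorem and \eqref{eq:D}, (P1) holds at almost every point of $\{\varrho>0\}$. Fix a rational $\eps>0$ and $n\in\bN$. Let $F$ be the closure of
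\[
F^0=\{\theta\in[0,n]:\ \osc(\theta,s)\le\eps/4\text{ for all }s\le1/n\}.
\]
Every point where (P1) holds lies in $F^0$ for large $n$, and $d_\eps$ is monotone in $\eps$. So it suffices to check the integrals in (P2), for this $\eps$, at almost every $\theta_0\in F$.

If $|J|\le1/n$ and the interior of $J$ meets $F$, then $J\subset J(\theta,|J|)$ for some $\theta\in F^0$, and $\osc(J)\le\eps$ by \eqref{eq:sub}. Hence $|J|\le 1/n$ and $\osc(J)>\eps$ imply $\int_J\dist(y,F)\dif y\ge|J|^2/4$. It follows that
\[
\int_0^{1/(2n)}\frac{d_\eps(s)^2}{s^3}\dif s\le4\int_0^{1/(2n)}\int_{J(\theta_0,s)}\dist(y,F)\dif y\,\frac{\mathrm{d}s}{s^3}\le2\int_{J(\theta_0,1)}\frac{\dist(y,F)}{(y-\theta_0)^2}\dif y .
\]
The last expression is the Marcinkiewicz integral, which is finite for almost every $\theta_0\in F$ by Lemma~\ref{lem:Marc}. It remains to use $e^{-c/x}\le x/c$.
\end{proof}

\section{The Path of the Maximum Likelihood Estimator}\label{sec:MLE}

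By \eqref{eq:MLE}, the sequence $\wh\theta_N-\theta_0$ is centered Gaussian with covariance $\min(r_N^2,r_{N'}^2)$. After enlarging the probability space, we may therefore write
\begin{equation}\label{eq:X}
\wh\theta_N=X(r_N),\qquad X(r):=\theta_0+B(r^2),
\end{equation}
where $B$ is a standard Brownian motion. In particular $\wh\theta_N\to\theta_0$ a.s. The covariance has the same form if $T=T_N$ is non-decreasing in $N$, so our results also cover the regime in which $N$ and $T$ grow together.

The posterior depends mainly on the prior within distance $O(r_N)$ of $X(r_N)$. The following dichotomy says when the prior is eventually close to uniform there. It is analogous to Kolmogorov's test for upper functions, and the series in Lemma~\ref{lem:dyadic} has the form of Prokhorov's criterion for the strong law of large numbers.

\begin{proposition}\label{prop:path}
\begin{itemize}
\item[(a)] If (P2) holds, then $\displaystyle\lim_{\rho_0\to0}\ \sup_{0<r\le\rho\le\rho_0}\osc(X(r),\rho)=0$ a.s.
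\item[(b)] If (P2) fails, then a.s.\ the following is true: for every positive sequence $r_n\to0$ with $\sup_nr_n/r_{n+1}<\infty$,
\[
\limsup_{n\to\infty}\osc(X(r_n),2r_n)>0.
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Fix a rational $\eps>0$. The event
\[
A_j=\Big\{\sup_{t\le\delta_j^24^{-j}}|B(t)|>2^{-j-2}\Big\}
\]
has probability at most $2\exp(-1/(32\delta_j^2))$. By Lemma~\ref{lem:dyadic} and the Borel--Cantelli lemma, there is a.s.\ an index $j_0$ such that, for all $j\ge j_0$, the event $A_j$ fails and $\delta_j\le1/2$. Choose $\rho_0>0$ with $\rho_0+\sup_{t\le\rho_0^2}|B(t)|\le2^{-j_0}$.

Suppose that $0<r\le\rho\le\rho_0$ and $\osc(X(r),\rho)>\eps$. Take $j\ge j_0$ with $2^{-j-1}<|B(r^2)|+\rho\le2^{-j}$. Then $J(X(r),\rho)\subset J(\theta_0,2^{-j})$, so $2\rho\le\delta_j2^{-j}$. Thus $r\le\delta_j2^{-j}$ and $\rho\le2^{-j-2}$, and the latter gives $|B(r^2)|>2^{-j-2}$. Hence $A_j$ occurs, a contradiction.

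\smallskip
(b) Fix $c_0,\eps>0$ with $\sum_je^{-c_0/\delta_j^2}=\infty$.

\smallskip\noindent\emph{Step 1. Selecting at most one interval of each dyadic length.}
For each $j\ge1$ with $\delta_j>0$, choose an interval in $J(\theta_0,2^{-j})$ with oscillation greater than $\eps$ and length at least $\delta_j2^{-j-1}$. Let $k=k(j)$ be the integer for which this length lies in $(2^{-k-1},2^{-k}]$. Then $k(j)\ge j-1$ and $\delta_j\le2^{j+1-k(j)}$.

Let $S$ be the set of values of $k(\cdot)$. For $k\in S$, let $j_k$ be the largest $j$ with $k(j)=k$, let $J_k$ be the interval chosen for $j_k$, and let $\theta_0+y_k$ be its midpoint. With $z_k=2^{k-j_k}\ge1/2$, we have $|y_k|\le z_k2^{-k}$ and
\[
\sum_{j:\,k(j)=k}e^{-c_0/\delta_j^2}\le\sum_{i\ge0}e^{-c_04^iz_k^2/4}\le e^{-c_0z_k^2/4}\sum_{i\ge0}e^{-c_0(4^i-1)/16}.
\]
Choose $M\ge1$ with $3/M^2\le c_0/4$, and put $\rho_k=M2^{-k}$ and $a_k=y_k/\rho_k$. Since $|a_k|\le z_k/M$,
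\begin{equation}\label{eq:div}
\sum_{k\in S}e^{-3a_k^2}=\infty .
\end{equation}

\noindent\emph{Step 2. The path stays near infinitely many $J_k$.}
Fix an integer $L\ge2$, and put
\[
E_k=\big\{|B(t)-y_k|\le\rho_k\text{ for all }t\in[\rho_k^2,L^2\rho_k^2]\big\},\quad t_k=2L^2\rho_k^2,\quad \mathcal G_k=\sigma(B(t):t\ge t_k).
\]
By scaling and independence of increments,
\[
\bP(E_k)\ge\bP\big(|\xi-a_k|\le\tfrac12\big)\,\bP\Big(\sup_{t\le L^2}|B(t)|\le\tfrac12\Big)\ge c_Le^{-a_k^2}
\]
for some $c_L>0$. Given $\mathcal G_k$, the process $B$ on $[0,t_k]$ is a Brownian bridge ending at $v=B(t_k)$. Its law on $[0,t_k/2]$ has the density
\[
\sqrt2\,\exp\Big(-\frac{(v-B(t_k/2))^2}{t_k}+\frac{v^2}{2t_k}\Big)
\]
with respect to Wiener measure. On $E_k$ we have $|B(t_k/2)|\le(|a_k|+1)\rho_k$, so this density is at least $\exp(-2v^2/t_k-2a_k^2-2)$. Therefore
\[
\bP(E_k\,|\,\mathcal G_k)\ge c_Le^{-2}\,e^{-3a_k^2}\,V_k,\qquad V_k:=e^{-2B(t_k)^2/t_k}.
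\]
The variables $V_k$ are positive and identically distributed.

Take $q\in\bN$ with $4^q\ge2L^2$. Let $S'$ be the intersection of $S$ with a residue class modulo $q$ on which the series \eqref{eq:div} still diverges. The $\sigma$-fields $\mathcal G_k$ increase with $k$. For $k<k'$ in $S'$ we have $t_{k'}\le\rho_k^2$, so $E_k\in\mathcal G_{k'}$. Lemma~\ref{lem:Jeulin} gives $\sum_{k\in S'}\bP(E_k\,|\,\mathcal G_k)=\infty$ a.s. By Lemma~\ref{lem:Levy}, infinitely many $E_k$ occur a.s. We may assume that this holds for all integers $L\ge2$ at once.

\smallskip\noindent\emph{Step 3. Conclusion.}
Let $r_n\to0$ and $r_n/r_{n+1}\le L$. Then $[\rho_k,L\rho_k]$ contains some $r_n$ for every large $k$, and the index $n$ tends to infinity with $k$. On $E_k$ we have $J_k\subset J(X(r_n),2r_n)$, and the ratio of the two lengths is at most $8LM$. By \eqref{eq:sub}, $\osc(X(r_n),2r_n)\ge\eps/(16LM)$. This happens for infinitely many $n$.
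\end{proof}

\section{Bayesian Estimators}\label{sec:Bayes}

For $x\in\bR$ and small $r>0$, put $\Pi_{x,r}(E)=\Pi(x+rE)$ and
\[
P_{x,r}(\mathrm{d}\lambda)=\frac{\phi(\lambda)\,\Pi_{x,r}(\mathrm{d}\lambda)}{\int\phi\dif\Pi_{x,r}},\qquad
\Delta_f(x,r)=\int f\dif|P_{x,r}-\gamma|,
\]
where $f\ge0$ is a Borel weight. The posterior law of $\sqrt{I_N}(\theta-\wh\theta_N)$ is $P_N:=P_{\wh\theta_N,r_N}$. We write $\Delta_{f,N}=\Delta_f(\wh\theta_N,r_N)$. If $P_N$ has a density $\wt p_N$, then $\Delta_{f,N}=\int f|\wt p_N-\phi|\dif\lambda$, the quantity studied in \cite{CCG}.

\subsection{The Bernstein--von Mises theorem}

\begin{theorem}\label{thm:BvM}
Let $\Pi$ be a prior. In (a) and (b), let $1\le f(\lambda)\le Ce^{\alpha\lambda^2/2}$ for some $\alpha<1$.
\begin{itemize}
\item[(a)] If (P1) holds, then $\Delta_{f,N}\to0$ in probability. The convergence is uniform in $\theta_0\in K$ if (P1) holds uniformly on $K$. Conversely, under \eqref{eq:G}, convergence of $\Delta_{f,N}$ to $0$ in probability implies (P1).
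\item[(b)] If (P2) holds, then $\Delta_{f,N}\to0$ a.s. Conversely, under \eqref{eq:G}, if (P2) fails, then $\limsup_N\Delta_{f,N}>0$ a.s.
\item[(c)] Suppose that (P2) holds and that, near $\theta_0$, $\Pi$ has a density bounded between two positive constants. Then $\Delta_{f,N}\to0$ a.s.\ for every Borel $f\ge0$ such that
\begin{equation}\label{eq:C1}
\int_\bR f(\lambda)e^{-\alpha\lambda^2/2}\dif\lambda<\infty\quad\text{for some }\alpha\in(0,1).\tag{C1}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
A density that is positive and continuous near $\theta_0$ satisfies the hypotheses of (c). So (c) contains \cite[Theorem 4.4]{CCG}, without its condition (C2). Part (a) contains the uniform version \cite[Theorem 4.8]{CCG}. By (b), under \eqref{eq:G}, convergence in total variation has probability zero or one, and in the second case it holds with all the weights $e^{\alpha\lambda^2/2}$, $\alpha<1$.
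\end{remark}

\begin{remark}
The growth restrictions on $f$ cannot be relaxed. For $f=e^{\lambda^2/2}$ we always have $\Delta_{f,N}=\infty$, since $P_N$ vanishes on a half-line. Next, take $\Pi(\mathrm{d}\theta)=e^{\theta^2}\mathrm{d}\theta$ and $I_N>2$. Then $\wt p_N(\lambda)\ge2e^{-(1-r_N^2)\lambda^2/2}$ for large $\lambda$. Hence $\Delta_{f,N}=\infty$ for every even, locally bounded $f$ that violates \eqref{eq:C1}.
\end{remark}

The proof combines Proposition~\ref{prop:path} with a deterministic lemma. Call a sequence $(x_n,r_n)$ \emph{flat} if $x_n$ has a finite limit $x_*$, $0<r_n\to0$, and
\[
\lim_{\rho_0\to0}\ \limsup_{n\to\infty}\ \sup_{r_n\le\rho\le\rho_0}\osc(x_n,\rho)=0 .
\]
By \eqref{eq:sub}, flatness is preserved when $x_n$ is changed by $O(r_n)$.

\begin{lemma}\label{lem:flat}
Let $(x_n,r_n)$ be flat. Then $\pi_n:=\Pi(J(x_n,r_n))\ge cr_n^2$ for large $n$, and the measures $\nu_n=2\Pi_{x_n,r_n}/\pi_n$ satisfy
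\begin{equation}\label{eq:nu}
\int e^{-\eta\lambda^2}\dif|\nu_n-\Leb|\to0\qquad\text{for every }\eta>0 .
\end{equation}
Consequently, $\Delta_f(x_n,r_n)\to0$ whenever $0\le f\le Ce^{\alpha\lambda^2/2}$ with $\alpha<1$.
\end{lemma}

\begin{proof}
Choose $\rho_0$ such that $\osc(x_n,\rho)\le1/4$ for all large $n$ and all $\rho\in[r_n,\rho_0]$. For such $n$ and $\rho$,
\[
0<\Pi(J(x_n,\rho))\le4\,\Pi(J(x_n,\rho/2)).
\]
Let $k_n$ be the largest integer with $2^{k_n}r_n\le\rho_0$. Iterating the inequality gives
\begin{equation}\label{eq:doubling}
\nu_n([-2^k,2^k])\le2\cdot4^k,\qquad 0\le k\le k_n .
\end{equation}
For large $n$ we have $J(x_n,r_n)\subset J(x_*,\rho_0/4)\subset J(x_n,2^{k_n}r_n)$. The middle interval thus has positive mass, and $\pi_n\ge(r_n/\rho_0)^2\,\Pi(J(x_*,\rho_0/4))$.

Fix $l\in\bN$. Since $\osc(x_n,2^lr_n)\to0$, there are constants $t_n$ such that $t_n\nu_n\to\Leb$ in total variation on $[-2^l,2^l]$. As $\nu_n([-1,1])=2$, we get $t_n\to1$. So the contribution of $[-2^l,2^l]$ to \eqref{eq:nu} tends to zero. By \eqref{eq:doubling} and $2^{k_n}r_n>\rho_0/2$,
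\[
\int_{|\lambda|>2^l}e^{-\eta\lambda^2}\dif\nu_n\le\sum_{k\ge l}2\cdot4^{k+1}e^{-\eta4^k}
+\frac2{\pi_n}\,e^{-\eta\rho_0^2/(8r_n^2)}\int e^{-\eta(\theta-x_n)^2/(2r_n^2)}\,\Pi(\mathrm{d}\theta).
\]
The last integral is bounded for large $n$ by \eqref{eq:adm}, so the second term tends to zero. Letting $n\to\infty$ and then $l\to\infty$ proves \eqref{eq:nu}.

Finally, \eqref{eq:nu} gives $C_n:=\int\phi\dif\nu_n\to1$ and
\[
\Delta_f(x_n,r_n)\le C_n^{-1}\int f\phi\dif|\nu_n-\Leb|+|C_n^{-1}-1|\int f\dif\gamma\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BvM}]
The measure $\phi^{-1}P_{x,r}$ is a multiple of $\Pi_{x,r}$. On $[-2,2]$, its distance from $\Leb$ is at most $\Delta_1(x,r)/\phi(2)$. By \eqref{eq:D},
\begin{equation}\label{eq:converse}
\osc(x,2r)\le\frac{\Delta_1(x,r)}{2\phi(2)} .
\end{equation}

(a) Let (P1) hold uniformly on $K$, and let $\theta_N\in K$ and $|z_N|\le M$. Along any subsequence on which $\theta_N$ converges, $(\theta_N,r_N)$ is flat, and hence so is $(\theta_N+r_Nz_N,r_N)$. By Lemma~\ref{lem:flat} and compactness,
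\[
\sup_{\theta\in K,\,|z|\le M}\Delta_f(\theta+r_Nz,r_N)\to0\qquad\text{for every }M.
\]
Together with \eqref{eq:MLE}, this proves the direct assertions.

Conversely, let $\Delta_{f,N}\to0$ in probability. Since $f\ge1$ and $\bP(|\xi_N|\le1)$ is a positive constant, there are numbers $x_N\in J(\theta_0,r_N)$ with $\Delta_1(x_N,r_N)\to0$. For $s\in[r_{N+1},r_N]$ we have $J(\theta_0,s)\subset J(x_N,2r_N)$, so
\[
\osc(\theta_0,s)\le4\,\frac{r_N}{r_{N+1}}\,\osc(x_N,2r_N).
\]
The right side tends to zero by \eqref{eq:G} and \eqref{eq:converse}.

\smallskip
(b) Under (P2), the sequence $(\wh\theta_N,r_N)$ is a.s.\ flat, by \eqref{eq:X} and Proposition~\ref{prop:path}(a). So Lemma~\ref{lem:flat} applies. The converse follows from Proposition~\ref{prop:path}(b) and \eqref{eq:converse}.

\smallskip
(c) Let the density lie in $[c_1,c_2]$ on $J(\theta_0,2\delta)$, and put $G_N=\{|\wh\theta_N-\theta_0|\le\delta\}$. Almost surely, $G_N$ occurs for all large $N$. On $G_N$, if $r_N\le\delta$, the normalizing constant of $P_N$ is at least $c_1r_N\gamma([-1,1])\ge c_1r_N/2$. Hence, on $G_N$ and for $0\le g\le f$,
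\begin{equation}\label{eq:g}
\int g\dif P_N\le\frac{2c_2}{c_1}\int g\dif\gamma+\frac2{c_1}Y_N,\qquad
Y_N:=\frac{\1_{G_N}}{r_N}\int_{|\theta-\theta_0|>2\delta}(f\phi)\Big(\frac{\theta-\wh\theta_N}{r_N}\Big)\Pi(\mathrm{d}\theta).
\end{equation}
We estimate $Y_N$ by averaging over $\wh\theta_N$. The function $f_\alpha(\lambda)=f(\lambda)e^{-\alpha\lambda^2/2}$ is integrable, and $\bE f_\alpha(h-\xi_N)\le\|f_\alpha\|_{L^1}$ for every $h\in\bR$. On $G_N$, $|\theta-\theta_0|>2\delta$ implies $|\theta-\wh\theta_N|\ge|\theta-\theta_0|/2$. By Tonelli's theorem and \eqref{eq:adm}, for large $N$,
\[
\bE Y_N\le\|f_\alpha\|_{L^1}\sqrt{I_N}\int_{|\theta-\theta_0|>2\delta}e^{-(1-\alpha)I_N(\theta-\theta_0)^2/8}\,\Pi(\mathrm{d}\theta)\le C\sqrt{I_N}\,e^{-(1-\alpha)\delta^2I_N/4}.
\]
These bounds are summable because $I_N/N\to\infty$. Thus $Y_N\to0$ a.s.

Now write $f=\min(f,n)+g_n$. By (b), $\Delta_{\min(f,n),N}\le n\Delta_{1,N}\to0$ a.s. So \eqref{eq:g} yields
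\[
\limsup_{N\to\infty}\Delta_{f,N}\le\Big(1+\frac{2c_2}{c_1}\Big)\int g_n\dif\gamma\quad\text{a.s.},
\]
and the right side tends to zero as $n\to\infty$.
\end{proof}

\subsection{Asymptotic efficiency of $\wt\beta_N$}

As in \cite{IH1981,CCG}, let $\bW$ be the class of even functions $\ell:\bR\to[0,\infty)$ that are non-decreasing on $[0,\infty)$, continuous at $0$, not identically zero, and satisfy $\ell(0)=0$. Let $\bW_{e,2}$ consist of those bounded by $Ce^{c|x|^p}$ for some $p<2$. We measure growth by the index
\[
\alpha_\ell=\limsup_{x\to\infty}\frac{2\log\ell(x)}{x^2}\in[0,\infty],
\]
which vanishes on $\bW_{e,2}$. A \emph{Bayesian estimator} for the loss $\ell$ is any statistic $\wt\beta_N$ at which the function
\[
\beta\mapsto\int\ell\big(\sqrt{I_N}(\theta-\beta)\big)\,e^{-I_N(\theta-\wh\theta_N)^2/2}\,\Pi(\mathrm{d}\theta)
\]
does not exceed its infimum over $\bR_+$. This includes the estimator $\wt\beta_N$ of \cite{CCG}. As there, existence is assumed, but we do not need uniqueness. The performance of $\wt\beta_N$ is measured with a second function $\varpi\in\bW$, which we call the risk function.

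\begin{theorem}\label{thm:eff}
In (a) and (b), let $\Pi$ be a prior, and let $\ell\in\bW$ with $\alpha_\ell<1$.
\begin{itemize}
\item[(a)] If (P2) holds, then $\sqrt{I_N}(\wt\beta_N-\wh\theta_N)\to0$ a.s.
\item[(b)] If (P1) holds uniformly on $K$, then $\sqrt{I_N}(\wt\beta_N-\wh\theta_N)\to0$ in $\bP_\theta$-probability, uniformly in $\theta\in K$. Moreover,
\begin{equation}\label{eq:risk}
\lim_{N\to\infty}\sup_{\theta\in K}\Big|\bE_\theta\,\varpi\big(\sqrt{I_N}(\wt\beta_N-\theta)\big)-\bE\,\varpi(\xi)\Big|=0
\end{equation}
for every $\varpi\in\bW$ such that
\begin{equation}\label{eq:threshold}
\alpha_\ell+2\sqrt{\alpha_\varpi}<1 .
\end{equation}
\item[(c)] For every $\alpha\in[0,1)$ there are $\ell,\varpi\in\bW$ with $\alpha_\ell=\alpha$ and $\alpha_\ell+2\sqrt{\alpha_\varpi}=1$, and a prior with a bounded, continuous, positive probability density on $\bR_+$, such that $\bE\,\varpi(\xi)<\infty$, while every Bayesian estimator satisfies
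\[
\bE_\theta\,\varpi\big(\sqrt{I_N}(\wt\beta_N-\theta)\big)=\infty\qquad\text{for all }N\in\bN,\ \theta\in\bR_+ .
\]
For $\alpha=0$ one can take $\ell\in\bW_{e,2}$.
\end{itemize}
\end{theorem}

\begin{remark}
Let the prior have a positive continuous density on $\bR_+$, and let $\ell\in\bW_{e,2}$. Taking for $K$ a neighborhood of $\theta_0$ in \eqref{eq:risk}, we obtain
\[
\lim_{\delta\to0}\ \lim_{N\to\infty}\ \sup_{|\theta-\theta_0|<\delta}\bE_\theta\,\varpi\big(\sqrt{I_N}(\wt\beta_N-\theta)\big)=\bE\,\varpi(\xi)
\]
whenever $\varpi(x)\le Ce^{cx^2}$ with $c<1/8$. This is asymptotic efficiency as defined in \cite[Theorem 4.3(d)]{CCG}. Polynomially bounded $\varpi$ give the conjecture in \cite[Remark 4.13]{CCG}, and $\varpi\in\bW_{e,2}$ answer the question raised there. By (c), the constant $1/8$ is optimal over this class of priors and losses, although $\wh\theta_N$ is efficient for every $c<1/2$. We do not claim that the threshold is attained by each individual prior.
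\end{remark}

Convergence of risks requires control of $\wt\beta_N$ for all values of the data, including those far from $\theta_0$, where nothing is assumed about the prior. The next lemma provides it. Given a flat sequence and $\nu_n$ as in Lemma~\ref{lem:flat}, put
\[
Q_{n,z}(\mathrm{d}h)=e^{zh-h^2/2}\,\nu_n(\mathrm{d}h),\qquad R_{n,z}(b)=\int\ell(h-b)\,Q_{n,z}(\mathrm{d}h),
\]
\[
\mathcal M_n(z)=\{b\in\bR:\ R_{n,z}(b)\le R_{n,z}(b')\text{ for all }b'>-x_n/r_n\}.
\]
If $(x_N,r_N)$ is flat and $\wh\theta_N=x_N+r_Nz$, then $(\wt\beta_N-x_N)/r_N\in\mathcal M_N(z)$.

\begin{lemma}\label{lem:loc}
Let $\ell\in\bW$ with $\alpha_\ell<1$, and let $(x_n,r_n)$ be flat with $x_*>0$.
\begin{itemize}
\item[(a)] For every $\kappa>2/(1-\alpha_\ell)$ there are $C$ and $n_0$ such that $|b|\le\kappa|z|+C$ for all $n\ge n_0$, $z\in\bR$ and $b\in\mathcal M_n(z)$.
\item[(b)] For every $M$, $\ \sup\{|b-z|:\ |z|\le M,\ b\in\mathcal M_n(z)\}\to0$.
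\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $\alpha'>\alpha_\ell$ and $\eta>0$ with $\tau:=1-\alpha'-2\eta>2/\kappa$. Choose $\delta>0$ with $\ell(\delta)<\sup\ell$. Then choose $p\in\bN$ so large that
\begin{equation}\label{eq:p}
\sum_{k\ge p}\ell\big((k+1)\delta\big)e^{-\alpha'k^2\delta^2/2}<\ell(p\delta)-\ell(\delta).
\end{equation}
By \eqref{eq:nu}, there are $n_0$ and $C_1$ such that $x_n>0$, $\int e^{-\eta h^2}\dif\nu_n\le C_1$, and both $[0,\delta)$ and $(-\delta,0]$ have $\nu_n$-measure at least $\delta/2$, for all $n\ge n_0$. Fix such an $n$ and any $z$, and write $Q=Q_{n,z}$ and $R=R_{n,z}$. The function $R$ is finite everywhere.

For $y\in\{0,\delta,2\delta,\dots\}$ put $v(y)=e^{\alpha'y^2/2}Q([y,y+\delta))$. Then
\[
v(y)\le C_1e^{|z|(y+\delta)-\tau y^2/2},\qquad v(0)\ge\tfrac\delta2\,e^{-|z|\delta-\delta^2/2}.
\]
So $v$ attains a positive maximum at some $m$. The inequality $v(m)\ge v(0)$ gives $\tau m^2/2\le|z|(m+2\delta)+C$. Since $m^2\ge(m-2\delta)(m+2\delta)$, we get
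\begin{equation}\label{eq:m}
m\le2|z|/\tau+C\le\kappa|z|+C,
\end{equation}
with $C$ independent of $n$ and $z$. Put $Q_0=Q([m,m+\delta))>0$. By maximality and $m\ge0$,
\begin{equation}\label{eq:tail}
Q\big([m+k\delta,m+(k+1)\delta)\big)\le Q_0\,e^{-\alpha'k^2\delta^2/2},\qquad k\ge0 .
\end{equation}

Let $b\ge m+2p\delta$. The difference $\ell(h-b)-\ell(h-m)$ is non-negative for $h<m+p\delta$. It is at least $\ell(p\delta)-\ell(\delta)$ on $[m,m+\delta)$. For $k\ge p$, it is at least $-\ell((k+1)\delta)$ on $[m+k\delta,m+(k+1)\delta)$. Hence \eqref{eq:p} and \eqref{eq:tail} give $R(b)>R(m)$. As $m>-x_n/r_n$, we conclude that $b\notin\mathcal M_n(z)$. With \eqref{eq:m}, this proves the upper bound.

For the lower bound, apply the same argument to the reflection of $Q$. The comparison point $-m$ then satisfies $Q((-m-\delta,-m])>0$. Since $Q$ is carried by $(-x_n/r_n,\infty)$, we have $-m>-x_n/r_n$, as required.

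\smallskip
(b) Let $\psi(t)=\bE\,\ell(\xi-t)=\int_0^\infty\bP(\ell(\xi-t)>y)\dif y$. For $0<y<\sup\ell$, the set $\{\ell>y\}$ equals $\{|x|>s\}$, up to two points, for some $s\in(0,\infty)$. The probability $\bP(|\xi-t|>s)$ is strictly increasing in $|t|$. Hence so is $\psi$; this is the strict form of Anderson's lemma on the line.

When $b$ and $z$ range over a bounded set, $\ell(h-b)e^{zh-h^2/2}\le Ce^{-\eta h^2}$. So \eqref{eq:nu} gives $R_{n,z}(b)\to\sqrt{2\pi}\,e^{z^2/2}\psi(b-z)$ uniformly on bounded sets. For $|z|\le M$ and large $n$, the sets $\mathcal M_n(z)$ are uniformly bounded by (a), and $z>-x_n/r_n$. Comparing with $b'=z$, we get $\psi(b-z)\le\psi(0)+o(1)$, uniformly in such $z$ and in $b\in\mathcal M_n(z)$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
(a) The sequence $(\wh\theta_N,r_N)$ is a.s.\ flat. Apply Lemma~\ref{lem:loc}(b) to it with $z=0$.

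\smallskip
(b) By compactness, it suffices to argue along an arbitrary subsequence, with parameters $\theta_N\in K$ that converge. Then $(\theta_N,r_N)$ is flat. Under $\bP_{\theta_N}$,
\[
b_N:=\sqrt{I_N}(\wt\beta_N-\theta_N)\in\mathcal M_N(\xi_N).
\]
By Lemma~\ref{lem:loc}(b), $b_N-\xi_N\to0$ in probability, which is the first assertion. Since $\varpi$ has at most countably many discontinuities, $\varpi(b_N)\to\varpi(\xi)$ in distribution. By \eqref{eq:threshold} we can choose $\kappa>2/(1-\alpha_\ell)$ with $\kappa^2\alpha_\varpi<1$. Lemma~\ref{lem:loc}(a) gives $\varpi(b_N)\le\varpi(\kappa|\xi_N|+C)$ for large $N$. The right side is integrable, and its law does not depend on $N$. Uniform integrability now gives \eqref{eq:risk}.

\smallskip
(c) \emph{Step 1. Construction.}
Put $\tau=1-\alpha$. Let $(N_i)_{i\ge1}$ list every positive integer infinitely often. Put $M_0=100$ and $M_i=\max(M_{i-1}^4,I_{N_i}^2)$, so that $r_{N_i}\ge M_i^{-1/4}$. For $i\ge0$ let
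\[
s_i=M_i-3\sqrt{M_i},\qquad m_i=M_i-4\sqrt{M_i},\qquad H_i=\exp\big(\alpha M_i^2/2+M_i^{7/4}\big).
\]
Define $\ell(x)=0$ for $|x|\le s_0$, and $\ell(x)=H_i$ for $s_i<|x|\le s_{i+1}$. Let
\[
\varpi(x)=\exp\big(\tau^2x^2/8+|x|^{7/4}\big)-1 .
\]
Then $\alpha_\ell=\alpha$, $\alpha_\varpi=\tau^2/4$ and $\bE\,\varpi(\xi)<\infty$. If $\alpha=0$, then $\ell\in\bW_{e,2}$.

For $i\ge1$, let $g_i$ be the sum of two tent functions, each of area $1/M_i$, with supports $r_{N_i}[m_i-1,m_i]$ and $r_{N_i}[M_i-1,M_i]$. Then $g_i\le2M_i^{-3/4}$. Therefore
\[
\varrho(\theta)=e^{-\theta^6}+\sum_{i\ge1}g_i(\theta)
\]
is bounded, continuous, positive and integrable on $\bR_+$. We take $\Pi(\mathrm{d}\theta)=\varrho(\theta)\dif\theta$; normalization does not affect the estimator. The posterior expected loss is continuous in $\beta$ and tends to infinity with $|\beta|$, so Bayesian estimators exist.

\smallskip\noindent\emph{Step 2. The posterior.}
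Fix $N$ and $\theta$, put $r=r_N$, and let $i$ be large with $N_i=N$. Write $M=M_i$, $m=m_i$ and $H=H_{i-1}$. Then $1\le H\le e^{2\sqrt M}$ and $s_{i-1}\le M^{1/4}$. Suppose that
\begin{equation}\label{eq:z}
z:=\wh\theta_N/r\in[\tau M/2-1,\ \tau M/2].
\end{equation}
Put $Q(\mathrm{d}h)=e^{zh-h^2/2}\Pi_{0,r}(\mathrm{d}h)$ and $R(b)=\int\ell(h-b)\,Q(\mathrm{d}h)$. By definition, $R(\wt\beta_N/r)\le R(m)$. Let
\[
G=[0,\sqrt M]\cup[m-1,m]\cup[M-1,M].
\]
In the variable $h$, the functions $g_j$ with $j<i$ are supported in $h\le r_1M^{1/4}/r\le\sqrt M$. Those with $j>i$ are supported in $h\ge M^3/(2r)\ge M^2$. The term $e^{-\theta^6}$ gives mass at most $e^{-r^6M^3}$ to $\{h>\sqrt M\}$. For $h\ge0$,
\[
(1+\ell(h))\,e^{zh-h^2/2}\le Ce^{Mh-\tau h^2/4}.
\]
The right side is at most $Ce^{M^2/\tau}$ for all $h$, and at most $Ce^{-\tau M^4/8}$ for $h\ge M^2$. Hence
\[
\zeta:=\int_{G^c}(1+\ell(h))\,Q(\mathrm{d}h)\le e^{-cM^3}.
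\]
On $G$ we have $zh-h^2/2\le h(M-h)/2\le\frac52M^{3/2}$. On $[M-1,M]$ we have $zh-h^2/2\ge-\alpha M^2/2-2M$. Thus, for large $i$ and all $z$ as in \eqref{eq:z},
\begin{equation}\label{eq:Q}
\|Q\|\le e^{3M^{3/2}},\qquad Q([m-1,m])\ge\frac{e^{-M^2/2}}M>2\zeta,\qquad Q([M-1,M])\ge\frac{e^{-\alpha M^2/2-2M}}M .
\end{equation}

\noindent\emph{Step 3. The estimator.}
We have $\ell(h-m)\le H$ on $[0,M]$, $\ell(h-m)=0$ on $[m-1,m]$, and $\ell(h-m)\le\ell(h)$ for $h>M$. By \eqref{eq:Q},
\[
R(m)\le H\big(\|Q\|-Q([m-1,m])\big)+\zeta<H(\|Q\|-\zeta)\le HQ(G).
\]
If $2\sqrt M\le b\le M-5\sqrt M$, then $\dist(b,G)\ge\sqrt M-1>s_{i-1}$, so $R(b)\ge HQ(G)>R(m)$. If $b<2\sqrt M$, then $h-b>s_i$ on $[M-1,M]$, so
\[
R(b)\ge H_i\,Q([M-1,M])\ge M^{-1}e^{M^{7/4}-2M}>H\|Q\|>R(m).
\]
Therefore \eqref{eq:z} implies $\wt\beta_N/r>M-5\sqrt M$, and hence $\sqrt{I_N}(\wt\beta_N-\theta)>M-6\sqrt M$ for large $i$.

Under $\bP_\theta$, the variable $z$ is normal with mean $\theta/r>0$ and variance $1$. So, for large $i$, the event \eqref{eq:z} has probability at least $\phi(\tau M/2)$. We obtain
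\[
\bE_\theta\,\varpi\big(\sqrt{I_N}(\wt\beta_N-\theta)\big)\ge\varpi\big(M-6\sqrt M\big)\,\phi(\tau M/2)\ge c\exp\big((M/2)^{7/4}-2M^{3/2}\big).
\]
The left side does not depend on $i$. Letting $i\to\infty$ along $\{i:N_i=N\}$ finishes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Irregular priors}

Assume \eqref{eq:G}. For instance, take the stochastic heat equation of \cite[Section 5]{CCG}, with $\mu_k=k^2$ and $q_k=k^{\varsigma}$, $\varsigma<1$. Only the behavior of the prior density $\varrho$ near $\theta_0$ needs to be specified.

\medskip\noindent\textbf{Prior I. A zero or a pole at the true value.}
Let $\varrho(\theta)=\big|\log|\theta-\theta_0|\big|^p$ near $\theta_0$, with $p\ne0$. By dominated convergence, $\varrho(\theta_0+s\,\cdot)/|\log s|^p\to1$ in $L^1[-1,1]$, so (P1) holds. Let $J\subset J(\theta_0,s)$. If $\dist(\theta_0,J)\le|J|$, then $\osc(J)\le8\osc(\theta_0,2|J|)$ by \eqref{eq:sub}. Otherwise $|\theta-\theta_0|$ varies on $J$ by a factor of at most $2$, and $\sup_J\varrho/\inf_J\varrho\to1$ uniformly as $s\to0$. Hence $d_\eps(s)=0$ for small $s$, and (P2) holds. The almost sure Bernstein--von Mises theorem is valid, although $\varrho$ tends to $0$ or to $\infty$ at $\theta_0$.

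\medskip\noindent\textbf{Prior II. Convergence in probability without almost sure convergence.}
Let $1/4\ge b_1\ge b_2\ge\dots>0$ with $b_j\to0$, and let, near $\theta_0$,
\[
\varrho(\theta)=1+\sum_{j\ge1}\1_{[(1-b_j)2^{-j},\,2^{-j}]}(\theta-\theta_0).
\]
Then $1\le\varrho\le2$, and the integral of $\varrho-1$ over $J(\theta_0,2^{-j})$ is at most $2b_j2^{-j}$. So $\theta_0$ is a Lebesgue point and (P1) holds. By \eqref{eq:D}, we also have $\delta_j(\eps)\le4b_j/\eps$ for large $j$. The interval $\theta_0+[(1-2b_j)2^{-j},2^{-j}]$ has oscillation $1/3$, so $\delta_j(\eps)\ge2b_j$ when $\eps<1/3$. Thus (P2) is equivalent to $\sum_je^{-c/b_j^2}<\infty$ for all $c>0$. The terms are monotone, so convergence forces $je^{-c/b_j^2}\to0$. It follows that
\[
\text{(P2)}\iff b_j\sqrt{\log j}\to0 .
\]
For $b_j=1/(4\sqrt{\log(j+2)})$, the rescaled posterior converges to $\gamma$ in total variation in probability, but fails to do so along almost every path.

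\subsection{Other models}

The test (P2) does not depend on the exact Gaussian form of the experiment. Let $\Pi$ now be any probability measure on $\bR$; Proposition~\ref{prop:path} and Lemma~\ref{lem:flat} did not use that $\Pi$ is carried by $\bR_+$. Let $L_n$ be likelihood functions, extended by zero outside the parameter set. Given random $x_n$ and $r_n>0$, put $Z_n(\lambda)=L_n(x_n+r_n\lambda)/L_n(x_n)$, and let $P_n$ be the posterior law of $(\theta-x_n)/r_n$.

\begin{proposition}\label{prop:transfer}
Suppose that, for some Brownian motion $B$, the following hold a.s.:
\begin{itemize}
\item[(i)] $r_n\to0$ and $x_n=\theta_0+B(r_n^2)+O(r_n)$;
\item[(ii)] $Z_n(\lambda)\to e^{-\lambda^2/2}$ uniformly on compact sets;
\item[(iii)] for some $c>0$, $Z_n(\lambda)\le e^{-c\lambda^2}+e^{-c/r_n^2}$ for all $\lambda$ and all large $n$.
\end{itemize}
If (P2) holds, then $\|P_n-\gamma\|\to0$ a.s. If (P2) fails, then $\limsup_n\|P_n-\gamma\|>0$ a.s.\ on the event $\{\sup_nr_n/r_{n+1}<\infty\}$.
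\end{proposition}

\begin{proof}
Under (P2), the sequence $(x_n,r_n)$ is a.s.\ flat, by (i) and Proposition~\ref{prop:path}(a). Lemma~\ref{lem:flat} gives \eqref{eq:nu} and $\|\nu_n\|=O(r_n^{-2})$. Using (ii) on $[-M,M]$ and (iii) outside, and letting $M\to\infty$, we get $\int|Z_n-e^{-\lambda^2/2}|\dif\nu_n\to0$. Hence $Z_n\nu_n\to\sqrt{2\pi}\,\gamma$ in total variation. Since $P_n$ is the normalization of $Z_n\nu_n$, the first claim follows.

Conversely, suppose that $\|P_n-\gamma\|\to0$ on some path. By (ii), $\sqrt{2\pi}\,Z_n^{-1}P_n\to\Leb$ in total variation on every interval $[-M,M]$. There this measure is a multiple of $\Pi_{x_n,r_n}$, so $\osc(x_n,Mr_n)\to0$ for every $M$. By (i) and \eqref{eq:sub}, $\osc(X(r_n),2r_n)\to0$. The second claim now follows from Proposition~\ref{prop:path}(b), whose null set does not depend on the sequence $r_n$.
\end{proof}

\noindent\textbf{Additive noise.}
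Consider the modes $\mathrm{d}u_k+\theta\mu_ku_k\dif t=\sigma q_k\dif w_k$ with non-random initial values, a model of the type studied in \cite{PrakasaRao2000,Bishwal2002}. Put
\[
\mathcal I_n=\sum_{k\le n}\frac{\mu_k^2}{\sigma^2q_k^2}\int_0^Tu_k^2\dif t,\qquad S_n=-\sum_{k\le n}\frac{\mu_k}{\sigma q_k}\int_0^Tu_k\dif w_k,
\]
and assume that $\mathcal I_n\to\infty$ a.s. The MLE over $\bR$ is $x_n=\theta_0+S_n/\mathcal I_n$, and with $r_n=\mathcal I_n^{-1/2}$ we have $Z_n(\lambda)=e^{-\lambda^2/2}$. Running the independent stochastic integrals one after another produces a continuous martingale with value $S_n$ and quadratic variation $\mathcal I_n$ at time $nT$. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, $S_n=W(\mathcal I_n)$ for a Brownian motion $W$. So (i)--(iii) hold with $B(t)=tW(1/t)$.

\medskip\noindent\textbf{Exponential families.}
Let $Y_1,Y_2,\dots$ be i.i.d.\ with density $e^{\theta y-\Lambda(\theta)}$ with respect to a non-degenerate measure, where $\theta$ ranges over an open interval. Put $v=\Lambda''(\theta_0)$ and $r_n=(nv)^{-1/2}$. The MLE $x_n=(\Lambda')^{-1}(\overline Y_n)$ exists a.s.\ for large $n$. Since $Y_1$ has a finite moment generating function near zero, the Koml\'os--Major--Tusn\'ady theorem \cite{KMT} gives, on a suitable probability space,
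\[
n\big(\overline Y_n-\Lambda'(\theta_0)\big)=W(nv)+O(\log n)\quad\text{a.s.}
\]
Taylor's formula and the law of the iterated logarithm then give $x_n=\theta_0+B(r_n^2)+O(n^{-1}\log n)$ with $B(t)=tW(1/t)$, which implies (i). For $\theta=x_n+r_n\lambda$,
\[
-\log Z_n(\lambda)=n\big[\Lambda(\theta)-\Lambda(x_n)-\Lambda'(x_n)(\theta-x_n)\big].
\]
Continuity of $\Lambda''$ gives (ii). By convexity, the bracket is at least $c\min((\theta-x_n)^2,1)$ for large $n$, which gives (iii). Therefore, in every such family and for every proper prior, the almost sure Bernstein--von Mises theorem holds at $\theta_0$ if and only if (P2) holds.

\appendix
\section{Auxiliary Results}\label{app}

The first result is L\'evy's extension of the Borel--Cantelli lemma; see \cite[Section 12.15]{Williams}.

\begin{lemma}\label{lem:Levy}
Let $(\mathcal F_n)$ be a filtration and $E_n\in\mathcal F_{n+1}$. Almost surely, infinitely many $E_n$ occur if and only if $\sum_n\bP(E_n\,|\,\mathcal F_n)=\infty$.
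\end{lemma}

The second is a discrete form of a lemma of Jeulin \cite{Jeulin}. No independence is assumed.

\begin{lemma}\label{lem:Jeulin}
Let $V_k>0$ be identically distributed, and let $c_k\ge0$ be constants with $\sum_kc_k=\infty$. Then $\sum_kc_kV_k=\infty$ a.s.
\end{lemma}

\begin{proof}
Suppose that $G=\{\sum_kc_kV_k\le n\}$ has probability $p>0$. Choose $v>0$ with $\bP(V_k\le v)\le p/2$. Then $\bE(V_k\1_G)\ge vp/2$ for every $k$. Hence $n\ge\sum_kc_kvp/2=\infty$, a contradiction.
\end{proof}

The third is due to Marcinkiewicz; see \cite[Chapter I]{Stein}.

\begin{lemma}\label{lem:Marc}
If $F\subset\bR$ is compact, then $\int_{J(x,1)}\dist(y,F)(y-x)^{-2}\dif y<\infty$ for almost every $x\in F$.
\end{lemma}

\begin{proof}
For $y\notin F$ we have $\int_F(y-x)^{-2}\dif x\le2/\dist(y,F)$. By Tonelli's theorem, the integral of the stated expression over $x\in F$ is at most $2\,\Leb(F+[-1,1])<\infty$.
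\end{proof}

\end{document}
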